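# Optimal prediction of large events on a dynamical model of a fault

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Pepke, Carlson, and Shaw found numerically that the best of their precursors predicts 90% of the large events of the uniform Burridge–Knopoff model with alarms on 5% of the time. We prove that the ideal scores can be approached, for all parameter values and in every ergodic steady state. Recurrence intervals alone predict nearly all large events with arbitrarily little alarm time. A catalog of times and magnitudes also makes false alarms arbitrarily rare, so that the quality function $Q$ approaches its upper bound of 1. For this second result, magnitudes are read at one fixed nonzero frequency, which may be arbitrarily low. The forecasts tolerate small errors, can be issued any prescribed time in advance, and can be learned from the catalog. We do not estimate the precision or the training time required.

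## I. Introduction

A forecast of large earthquakes may fail for three reasons: i) the dynamics amplifies small errors, ii) the stress is hidden and the catalog may not contain the missing information, or iii) the information is present but the algorithm does not extract it. In the earth these causes are hard to separate. On a model one can ask for the best score of any algorithm.

*Pepke, Carlson, and Shaw* [1994], hereafter PCS, studied prediction on the uniform Burridge–Knopoff (UBK) model [*Burridge and Knopoff*, 1967; *Carlson and Langer*, 1989]. The time since the last large event predicted 80% of large events with alarms on 35% of the time, and gave a maximum quality of $Q=.46$. Seismic activity predicted 92% with 14% alarm time, but 48% of its alarms were false, giving $Q=.30$. Their best precursor, active zone size, predicted 90% with 5% alarm time. *Pepke and Carlson* [1994], who count space–time volume instead, report 90% with 8%. Later work describes further precursory patterns [*Mori and Kawamura*, 2006; *Kawamura et al.*, 2012], but we know of no better success curve for this model and no determination of the optimum. *González et al.* [2006] forecast a stochastic fault model by synchronizing copies of it with observed ruptures. *Zhuang and Sornette* [2026] review limits of predictability for point process models.

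Determinism does not settle the question. The map $x\mapsto 2x \bmod 1$, observed through its leading binary digit, produces independent coin tosses. The closest general results are delay embedding theorems [*Takens*, 1981], adapted to inter-event times by *Sauer* [1994]. In particular, *Barański et al.* [2024] prove that a prevalent observable of a Lipschitz map is almost surely predictable. Such theorems perturb the observable by general functions of the entire state. A catalog cannot be perturbed in this way, since an earthquake reports only on the blocks that move.

In this paper we prove that the optimal score is the ideal one. The main result, Theorem 2, says that finitely many times and magnitudes almost surely determine the whole future catalog. It follows that $\sup Q=1$, even for algorithms with finite memory and finite precision. All results are analytical.

Section II defines the model and establishes its regularity. Section III recalls how forecasts are scored. Section IV treats prediction from recurrence intervals, and Section V proves the main result. Section VI considers errors, lead time, and catalog length. Section VII gives a summary and lists what remains open.

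## II. Model Characteristics

*II.a Equations of motion*

There are $N$ blocks in a chain, with free or periodic ends. The stiffness matrix $K$ is

$$(Ku)_j=u_j+\ell^2\sum_{k\sim j}(u_j-u_k),$$

where the sum is over the neighbors of $j$. It is symmetric, $K\ge I$, and $K\mathbf 1=\mathbf 1$. As in PCS, loading is suspended during slip. We write $t$ for loading time, in units of the inverse loading speed, and $s$ for time within an event.

Between events the force on every block grows at unit rate. An event begins when the force vector $f$ reaches $X=\{f\in\mathbb R^N:\max_j f_j=1\}$. Let $u(s)$ be the slip, $v=\dot u$, and $F=f-Ku$. A stuck block starts when $F_j=1$. It then obeys

$$\dot v_j=F_j-\phi(v_j),\qquad \phi(v)=\frac{1-\sigma}{1+2\alpha v/(1-\sigma)},\tag{1}$$

and it sticks when $v_j$ returns to zero. Here $\ell,\alpha>0$ and $0<\sigma<1$ are arbitrary.

A *switch* is an instant at which some block starts or stops. We denote the switches by $0=s_0<s_1<\dots<s_q$. The event ends at $s_q$, with slip $\delta=u(s_q)$ and moment $M=\sum_j\delta_j$. The next event begins after a waiting time $\tau$, in the state

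$$Tf=f-K\delta+\tau\mathbf 1,\qquad \tau=1-\max_j(f-K\delta)_j.\tag{2}$$

Event $n$ starts from $f^{(n)}=T^nf$ at time $t_n=\tau_0+\dots+\tau_{n-1}$.

**Lemma 1.** *Every event ends in finite time after finitely many switches, and $\tau>0$. Every orbit is bounded, $t_n\to\infty$, and block $j$ slips no later than time $1-f_j$.*

*Proof.* Let $E(F)=\frac12F\cdot K^{-1}F$. During an event,

$$\frac{d}{ds}\Big(\tfrac12|v|^2+E(F)\Big)=-\sum_jv_j\phi(v_j)\le0,$$

so $v$, $F$, and $u$ are bounded. A stopping block has $\dot v_j\le0$, hence $F_j\le1-\sigma$. Its neighbors must slip a total of at least $\sigma/\ell^2$ before it restarts. There are therefore finitely many switches.

Suppose some blocks move forever after the last switch. Then $v$ is integrable and $\dot v,\ddot v$ are bounded, so $v\to0$ and $\dot v\to0$. But differentiating (1) gives

$$\frac{d}{ds}\Big(\tfrac12|\dot v|^2+\tfrac12v\cdot Kv\Big)=-\sum_j\phi'(v_j)\dot v_j^2\ge0,$$

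and a positive nondecreasing quantity cannot tend to zero. So the event ends. All forces are then below 1, so $\tau>0$.

During loading, $dE/dt$ is the sum of the forces. If this sum is nonnegative, every force lies in $[1-N,1]$ and $E\le N^3/2$. Hence $E$ never exceeds $\max(E(f),N^3/2)$.

The force on the epicenter $j$ drops by at least $\sigma$ before it stops, so $M\ge\sigma/K_{jj}$. By (2), $Nt_n-\sum_{k<n}M_k$ is bounded, and thus $t_n\to\infty$. Finally, a block that has not slipped by time $t$ carries a force of at least $f_j+t$. ∎

PCS work in a statistically steady state. We take this to mean a $T$-invariant ergodic Borel probability measure $P$ on $X$, and we assume nothing else about $P$. By Lemma 1 and ergodicity, $f$, $\tau$, and $M$ are essentially bounded.

*II.b Analytic structure*

Call a function *piecewise analytic* if its domain is a countable union of Borel sets, on each of which it agrees with a real analytic function defined on an open set. We call these analytic functions its *formulas*. Compositions of piecewise analytic functions are piecewise analytic, as are indicators of Borel sets.

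**Lemma 2.** *The switch times, the values of $u$ and $v$ at the switches, $\delta$, $\tau$, and $T$ are piecewise analytic in $f$. On each piece, the motion between consecutive switches is given by a function analytic in $(s,f)$ on a neighborhood of the closed time interval.*

*Proof.* We use induction on the switches. Fix the set of blocks moving after $s_a$, and let $Y=(s_a,u(s_a),v(s_a),f)$. Since $\phi$ is analytic on a neighborhood of $[0,\infty)$, the solution of (1) is analytic in $(s,Y)$ up to and slightly beyond $s_{a+1}$.

The time $s_{a+1}$ is the first zero after $s_a$ of one of the functions $\psi=v_j$ ($j$ moving) or $\psi=1-F_j$ ($j$ stuck). It is therefore Borel in $Y$. Since $\psi>0$ on $(s_a,s_{a+1})$, the zero has some finite order $p$, and

$$\partial_s^{p-1}\psi(s_{a+1},Y)=0\ne\partial_s^{p}\psi(s_{a+1},Y).\tag{3}$$

By the implicit function theorem, the solutions of (3) are covered by countably many analytic graphs over open sets of $Y$. There are countably many choices of moving set, $\psi$, and $p$. So $s_{a+1}$ and the state at that time are piecewise analytic. Equation (2) gives the rest. ∎

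The measure $P$ may be singular, so we need a way to differentiate along it. The following is an analytic variant of the tangent space to a measure [cf. *Bouchitté et al.*, 1997].

For $r=0,\dots,N$, choose a countable union $Z_r$ of $r$-dimensional analytic submanifolds with the largest possible probability, taking $Z_N=\mathbb R^N$. The union of a maximizing sequence attains the maximum. Let $r(f)$ be the least $r$ with $f\in Z_r$. Let $S(f)$ be the first manifold in the list for $Z_{r(f)}$ that contains $f$, and let $V(f)$ be its tangent space at $f$. Maximality gives

$$P\{f\in S':r(f)>\dim S'\}=0\tag{4}$$

for every analytic submanifold $S'$. For a piecewise analytic $g$, we write $dg$ for the differential of its formula at $f$, restricted to $V(f)$.

**Lemma 3.** *Let $P$ be any Borel probability measure on a Euclidean space.*

*(a) Let $g$ be analytic on an open subset of one of the listed manifolds $S$. For almost every $f$ with $S(f)=S$ and $g(f)=0$, $g$ vanishes on a neighborhood of $f$ in $S$.*

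*(b) For almost every $f$, the formula of a given piecewise analytic map has constant rank on $S(f)$ near $f$.*

*(c) If $P$ is $T$-invariant, then $dT^n$ is injective on $V(f)$ for all $n$ and almost every $f$.*

*(d) A piecewise analytic function agrees with a globally Lipschitz function outside a set of arbitrarily small probability.*

*Proof.* (a) Work in a chart of $S$. At a zero of finite order, $g$ or one of its partial derivatives vanishes and has nonzero gradient. Such zeros lie on countably many submanifolds of lower dimension, and (4) applies. At a zero of infinite order, $g$ vanishes locally.

(b) Apply (a) to the minors of the Jacobian.

(c) Let $k(f)$ be the rank of $dT^n$. By (b) and the constant rank theorem, $T^n$ maps almost all of the set $\{k(f)=k\}$ into countably many $k$-dimensional analytic submanifolds. By (4) and invariance, $r(T^nf)\le k(f)\le r(f)$ almost surely. The outer terms have equal means, so equality holds.

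(d) Choose finitely many disjoint compact subsets of the pieces, of nearly full total probability. The function is locally Lipschitz on their compact union, hence Lipschitz there. A Lipschitz function extends to the whole space. ∎

Part (a) lets us differentiate identities: an analytic relation among piecewise analytic functions that holds at $f$ holds for their formulas on $S(f)$ near $f$, for almost every such $f$. One null set serves for any countable family of relations.

## III. Evaluation of Forecasts

The events to be predicted, or *targets*, are those starting in a Borel set $\mathcal T\subset X$ with $\lambda=P(\mathcal T)>0$. For intermediate term prediction, PCS take the events with $M\ge2/\alpha$ and epicenter in a given region. For long term prediction they take the large events that rupture a given place. There are finitely many regions, and we treat each separately.

An alarm is a maximal time interval of alert, and it is false if it contains no target. Let $p_1$ be the fraction of targets that occur during alarms, and $p_2$ the fraction of time occupied by alarms. The curve of $p_1$ against $p_2$ is the *success curve* [cf. *Molchan*, 1991]. The quality function of PCS is

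$$Q=p_1-|A_2|p_2-|A_3|p_3\le1.\tag{5}$$

In the version $Q_P$, $p_3$ is the fraction of alarms that are false. In the version $Q_R$, it is the number of false alarms per target. The values quoted in Section I are for $Q_P$ with $|A_2|=|A_3|=1$. Our bounds on the $p_i$ refer to long-run lower or upper limits, and they hold almost surely.

## IV. Long Term Prediction: Recurrence Intervals Alone

PCS found that the breadth of the distribution of recurrence intervals limits forecasts based on the last large event. That limit disappears when earlier intervals are also used.

**Theorem 1.** *Fix a steady state, an integer $L\ge1$, and $\varepsilon>0$. There are constants $C$ and $J$ with the following property. For every $\eta>0$, an algorithm that uses only the last $L$ intervals between targets, each with error at most $\eta$, achieves*

$$p_1\ge1-\frac{N}{L+1}-\varepsilon,\qquad p_2\le C\eta,$$

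*with at most $J$ false alarms per target.*

*Proof.* The first return map to $\mathcal T$ is piecewise analytic, and $P(\cdot\mid\mathcal T)$ is invariant and ergodic for it. We apply Lemma 3 to this measure. The successive recurrence intervals $\rho_0,\rho_1,\dots$ are piecewise analytic functions of $f$.

Let $E_i$ be the set on which $d\rho_i$ is not in the span of $d\rho_0,\dots,d\rho_{i-1}$. Since $\dim V(f)\le N$, a point belongs to at most $N$ of these sets. Hence some $E_i$ with $0\le i\le L$ has probability at most $N/(L+1)$.

At almost every $f\notin E_i$, Lemma 3(b) and the constant rank theorem show that the formulas satisfy

$$\rho_i=G(\rho_0,\dots,\rho_{i-1})\tag{6}$$

on $S(f)$ near $f$, for some analytic $G$. Countably many such neighborhoods suffice. Keep finitely many of the functions, $G_1,\dots,G_J$, and restrict them to compact subsets of their domains, losing probability at most $\varepsilon$. Extend them to $\mathbb R^i$ with a common Lipschitz constant $\kappa\ge1$.

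After each target, evaluate the $J$ functions on the last $i$ recorded intervals. Declare a window of half-width $\kappa\eta$ around each predicted time, and cancel what remains of these windows at the next target. That target is caught whenever (6) holds for one of the retained functions. Each cycle has at most $J$ false alarms and alarm time at most $2J\kappa\eta$. The ergodic theorem gives the result, with $C=2J\kappa/\bar\rho$, where $\bar\rho$ is the mean interval. ∎

Taking $L$ large and then $\eta$ small brings the success curve arbitrarily close to the corner $p_1=1$, $p_2=0$. This improves on the 90% at 5% of active zone size while using only part of the PCS catalog. However, $J$ may be large, so Theorem 1 need not improve $Q$. To remove the false alarms we must use the mechanics of rupture.

## V. Intermediate Term Prediction: Times and Magnitudes

Conventional earthquake magnitudes are read from seismic amplitudes near a fixed period. Let $R(s)=\sum_jv_j(s)$ be the moment rate of an event, and define

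$$\Phi(\omega)=\int_0^{s_q}e^{i\omega s}R(s)\,ds,\qquad m=\Phi(\omega)\Phi(-\omega).\tag{7}$$

The magnitude at frequency $\omega$ is $\mu_\omega=\frac12\ln m$. Since $R\ge0$, we have $M^2\cos(\omega s_q)\le m\le M^2$ when $|\omega|s_q\le\pi/2$. Thus $\mu_\omega$ differs from the magnitude $\ln M$ of PCS by $O(\omega^2s_q^2)$. By Lemma 2, $m$ is piecewise analytic, with pieces independent of $\omega$. Its formulas are analytic in $(f,\omega)$ and entire in $\omega$.

The catalog entry for event $n$ is $c_n=(\tau_n,m_n,\chi_n)$, where $\chi_n=1$ for a target and $0$ otherwise. No other information about locations is used.

**Theorem 2.** *For every steady state there is a set $\Omega$ of frequencies, finite in every bounded interval, such that the following holds for each real $\omega\notin\Omega$. There are piecewise analytic rules which, given $c_0,\dots,c_{L-1}$, forecast all later entries. Almost surely, for all sufficiently large $L$, every one of these forecasts is exact.*

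In particular the theorem applies to every sufficiently small $\omega>0$. With exact data it gives $p_1=1$ and $p_2=p_3=0$, and so $Q_P=Q_R=1$.

The proof verifies a rank condition of the kind used for nonlinear observability by *Hermann and Krener* [1977]. At high frequency, the magnitude responds to the times at which blocks start, and these times fix the stress. Analyticity in $\omega$ then carries the conclusion to low frequency.

Below, every quantity belonging to event $n$ is regarded as a function of the initial state $f$. Its differential is a linear form on $V(f)$, which we extend to complex vectors.

*V.a Starting times control the stress*

**Lemma 4.** *For almost every $f$, the following holds for every $n$ and every tangent vector $z$. If $ds_a(z)=0$ at each switch of event $n$ at which a block starts, then $d\delta_n(z)=0$, and $df^{(n)}_j(z)=0$ for each block $j$ that slips in that event.*

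*Proof.* Let $Y_a$ consist of $s_a$, $u(s_a)$, $v(s_a)$, and the forces $f^{(n)}_j$ of the blocks that have started at or before $s_a$. Given the moving set, the motion on $[s_a,s_{a+1}]$ is an analytic function of $s$ and $Y_a$ alone. We show by induction that $dY_a(z)=0$, differentiating identities by Lemma 3(a).

At $a=0$ we have $s_0=0$, $u=v=0$, and $f_j^{(n)}=1$ for the starting blocks. Suppose now that $dY_a(z)=0$. If a block starts at $s_{a+1}$, then $ds_{a+1}(z)=0$ by hypothesis. Otherwise some block $j$ stops there. Differentiating (3) with $\psi=v_j$ gives $\partial_s^pv_j\cdot ds_{a+1}(z)=0$, so again $ds_{a+1}(z)=0$.

It follows that $u(s_{a+1})$ and $v(s_{a+1})$ have zero derivative along $z$. A block $j$ that starts at $s_{a+1}$ satisfies

$$f_j^{(n)}=1+\big(Ku(s_{a+1})\big)_j,\tag{8}$$

so $df_j^{(n)}(z)=0$. This completes the induction, and $a=q$ gives the lemma. ∎

*V.b The magnitude at high frequency*

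The moment rate is continuous and vanishes outside the event. Let $k_a$ be the jump of $\dot R$ at $s_a$. A starting block contributes $\sigma$ to this jump, and a stopping block contributes $-\dot v_j(s_a-)\ge0$. Hence

$$k_a\ge0,\qquad\text{and } k_a\ge\sigma\text{ if a block starts at }s_a.\tag{9}$$

Two integrations by parts give

$$-\omega^2\Phi=\sum_{a=0}^qk_ae^{i\omega s_a}+\sum_{a=1}^q\int_{s_{a-1}}^{s_a}e^{i\omega s}\ddot R\,ds.\tag{10}$$

By Lemma 3(a), the continuity conditions on $R$ hold for the formulas on $S(f)$ near almost every $f$. So (10) holds there for all $\omega$ and may be differentiated.

As real $\omega\to\infty$, the last sum in (10) is $O(1/\omega)$ and its differential is $O(1)$. Therefore

$$d(-\omega^2\Phi)=i\omega\sum_ak_ae^{i\omega s_a}ds_a+O(1).$$

Call the differences $\theta_{ab}=s_a-s_b$ the *lags* of the event. Since $\omega^4m=|\omega^2\Phi|^2$, we obtain for each fixed event $n$

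$$-i\omega^3\,dm_n=\Lambda_n(\omega)+O(1/\omega),\qquad \Lambda_n(\omega)=\sum_{a,b}k_ak_b\,e^{i\omega\theta_{ab}}\,d\theta_{ab}.\tag{11}$$

We must control cancellations among these terms. Given a finite set $\Gamma\subset\mathbb R$, call event $n$ *resonant* if it has two lags $\theta,\theta'$ with $d\theta\ne d\theta'$ and $\theta+\gamma=\theta'+\gamma'$ for some $\gamma,\gamma'\in\Gamma$.

**Lemma 5.** *For almost every $f$, and for all finite $\Gamma$ simultaneously, the resonant events have density zero.*

*Proof.* Fix four indices and let $\xi=\theta_{ab}-\theta_{a'b'}$, defined on the states whose event has enough switches. Only countably many values of $\xi$ have positive probability. If $\xi(T^nf)$ is one of them, then $d(\xi\circ T^n)=0$ by Lemma 3(a), and this pair of lags causes no resonance.

Any other value $y$ lies in intervals $I$ with rational endpoints for which $P(\xi\in I)$ is arbitrarily small. For almost every $f$, the ergodic theorem holds for all rational intervals at once. So $\{n:\xi(T^nf)=y\}$ has density zero for every such $y$.

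Only finitely many values $y=\gamma'-\gamma$ matter. Events with at most $q_0$ switches involve finitely many choices of indices. The remaining events have a density that tends to zero as $q_0\to\infty$. ∎

**Lemma 6.** *For almost every $f$, one can select $r=r(f)$ of the functions $\tau_0,m_0,\tau_1,m_1,\dots$ whose Jacobian determinant on $V(f)$ is an entire function of $\omega$ that is not identically zero.*

*Proof.* The case $r=0$ is vacuous. Let $\mathcal E$ be the ring of finite sums $\sum_\gamma a_\gamma e^{i\gamma\omega}$ with real frequencies $\gamma$. It has no zero divisors, because its elements are entire. In a basis of $V(f)$, the forms $d\tau_n$ and $\Lambda_n$ are rows with entries in $\mathcal E$. We claim that they have rank $r$ over the field of fractions of $\mathcal E$.

Suppose not. After clearing denominators, there is a nonzero vector

$$z(\omega)=\sum_{\gamma\in\Gamma}e^{i\gamma\omega}z_\gamma,$$

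with $\Gamma$ finite, that is annihilated by all the rows. Then $d\tau_n(z_\gamma)=0$ for all $n$ and $\gamma$. For every event we also have

$$\sum_{a,b}\sum_{\gamma\in\Gamma}k_ak_b\,d\theta_{ab}(z_\gamma)\,e^{i\omega(\theta_{ab}+\gamma)}\equiv0.\tag{12}$$

Take a nonresonant event $n$, and group its pairs $(a,b)$ according to the linear form $\zeta=d\theta_{ab}$. Different groups contribute disjoint sets of frequencies to (12). Each group must therefore vanish separately:

$$\Big(\sum_{(a,b):\,d\theta_{ab}=\zeta}k_ak_be^{i\omega\theta_{ab}}\Big)\,\zeta\big(z(\omega)\big)\equiv0.$$

Let a block start at $s_a$, and take the group containing $(a,0)$, for which $\zeta=ds_a$. By (9), the first factor is at least $\sigma^2$ at $\omega=0$. So the second factor vanishes identically, and $ds_a(z_\gamma)=0$ for every $\gamma$. Lemma 4 and (2) now give

$$df^{(n+1)}(z_\gamma)=df^{(n)}(z_\gamma),\qquad df^{(n)}_j(z_\gamma)=0\ \text{ if $j$ slips in event $n$}.\tag{13}$$

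By Lemma 1 there is an integer $J$ such that, with positive probability, every block slips within $J$ consecutive events. Such runs begin at a set of indices of positive density. By Lemma 5, one of them contains no resonant event. Let it begin at event $n$.

By (13), the vector $df^{(n)}(z_\gamma)$ is unchanged throughout this run, and each of its components vanishes at some point of the run. Thus $dT^n(z_\gamma)=0$. Lemma 3(c) gives $z_\gamma=0$ for all $\gamma$, a contradiction. This proves the claim.

Some $r$ rows therefore have a determinant $\sum a_\gamma e^{i\gamma\omega}$ that is a nonzero element of $\mathcal E$. Its mean square over long intervals tends to $\sum|a_\gamma|^2>0$, so it does not tend to zero as $\omega\to\infty$. Replace each selected $\Lambda_n$ by $-i\omega^3dm_n$. Since the rows are bounded, (11) shows that this changes the determinant by $O(1/\omega)$. The Jacobian of the selected $\tau_n$ and $m_n$ is thus nonzero for some large $\omega$. It is entire by (7). ∎

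*V.c Proof of Theorem 2*

There are countably many choices of a manifold $S$, a selection of functions in Lemma 6, formulas for these functions, and a ball $S_0$ from a countable base of coordinate balls in $S$ on which the formulas are defined. One choice therefore works on a Borel set $B\subset S_0$ with $P(B)>0$ and $S(f)=S$ on $B$.

The formulas define an analytic map $\Pi_\omega:S_0\to\mathbb R^r$. On $B$, it equals a fixed selection of the numbers in $c_0,\dots,c_{J-1}$, for some $J$. Let $\Delta(f,\omega)$ be its Jacobian determinant. Fix one point $f_*\in B$, and let $\Omega$ be the set of real zeros of the nonzero entire function $\Delta(f_*,\cdot)$.

Let $\omega\notin\Omega$. Since $S_0$ is connected, $\Delta(\cdot,\omega)$ does not vanish identically on any open subset of it. By Lemma 3(a), it is nonzero almost everywhere on $B$. The inverse function theorem gives an open set $S_1\subset S_0$, with $P(B\cap S_1)>0$, on which $\Pi_\omega$ has an analytic inverse $\Psi$. (If $r=0$, then $B$ is a point and $\Psi$ is constant.) Whenever the state lies in $B\cap S_1$, the map $\Psi$ recovers it from the next $J$ entries.

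The forecaster does not know when this happens. We deal with this by identification by enumeration [*Gold*, 1967]. Given $c_0,\dots,c_{L-1}$, proceed as follows.

1. For each $i\le L-J$, apply $\Psi$ to the selected numbers in $c_i,\dots,c_{i+J-1}$. If the result is defined and lies in $X$, call it the candidate $y_i$.
2. Discard $y_i$ unless the model started from it reproduces $c_i,\dots,c_{L-1}$.
3. Forecast by continuing the model run of the surviving candidate with least $i$. If there is none, output zeros.

Each forecast entry is a piecewise analytic function of the data.

By ergodicity, the orbit almost surely enters $B\cap S_1$ at some step $i_*$. Then $y_{i_*}$ is the true state and is never discarded. Each of the finitely many earlier candidates either reproduces the catalog forever or is discarded at some finite $L$. For all large $L$, the chosen candidate therefore reproduces the entire future catalog. ∎

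## VI. Intermediate Term Prediction: Precision, Lead Time, and Catalog Length

*VI.a Finite precision and advance warning*

Theorem 2 uses exact data and the equations of motion. The algorithms of PCS instead use sliding windows and are tuned on a catalog. The optimum can also be approached under those restrictions.

**Theorem 3.** *Fix a steady state, $\omega\notin\Omega$, $0<\varepsilon<1$, and a lead time $D\ge0$. There are $L$, $C$, and $\eta_0>0$ such that, for each $0<\eta\le\eta_0$, a finite lookup table applied to the last $L$ catalog entries achieves*

$$p_1\ge1-\varepsilon,\qquad p_2\le C\eta,\qquad p_3\le\varepsilon$$

*for both definitions of $p_3$. The recorded $\tau_n$ and $m_n$ may have arbitrary errors of size at most $\eta$. Every alarm window is announced at least a time $D$ before it opens. Consequently $\sup Q_P=\sup Q_R=1$ for all values of $A_2$ and $A_3$.*

*Proof.* Put $b=\varepsilon\lambda/8$. Choose $H\ge1$ with $P(t_H<D+1)\le b$. At event $n$ we will forecast $\chi_{n+H}$ and the delay $w=t_{n+H}-t_n$.

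By Theorem 2 and stationarity, for $L$ large there is a piecewise analytic function of $c_{n-L},\dots,c_{n-1}$ that equals $(\chi_{n+H},w)$ with probability at least $1-b$. Apply Lemma 3(d) to the law of these $L$ entries. It gives a Lipschitz function $G$ that equals $(\chi_{n+H},w)$ with probability at least $1-2b$. Let $\kappa\ge H$ be a Lipschitz constant for $G$ in the maximum norm.

Set $h=4\kappa\eta$. Take $\eta_0$ so small that $2h\le1$ and $P(\tau\le4h)\le b$.

Round the recorded waiting times and values of $m$ to multiples of $\eta$, and evaluate $G$. Round the first output to $\hat\chi\in\{0,1\}$ and the second to a multiple $\hat w$ of $\eta$. The entries are bounded, so this defines a finite table. Whenever $G$ is correct on the exact data, we have $\hat\chi=\chi_{n+H}$ and $|\hat w-w|\le2\kappa\eta$. If $\hat\chi=1$ and $\hat w\ge D+h$, announce the window

$$[\,t_n+\hat w-h,\ t_n+\hat w+h\,].$$

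Call event $n+H$ *good* if

$$\hat\chi=\chi_{n+H},\qquad|\hat w-w|<h,\qquad w\ge D+1,\qquad\tau_{n+H-1}>4h,$$

and *bad* otherwise. By the ergodic theorem, bad events have upper density at most $\beta=4b=\varepsilon\lambda/2$. The delays $\hat w$ are bounded and $t_n/n$ tends to the mean waiting time $\bar\tau>0$. We may therefore count windows by event number.

A good target lies in its own window, so $p_1\ge1-\beta/\lambda\ge1-\varepsilon$. Each event has at most one window, so $p_2\le2h/\bar\tau$. This gives $C=8\kappa/\bar\tau$.

A good event that is not a target has no window. Every false alarm thus contains the window of a bad event, and there are asymptotically at most $\beta$ false alarms per event.

It remains to count successful alarms. Good targets are more than $4h$ apart, so their windows are disjoint. Two consecutive such windows belong to the same alarm only if bad windows cover the gap between them. All windows have equal length, so no window meets two gaps. There are therefore at least $(\lambda-\beta)-\beta$ successful alarms per event. Under either definition, $p_3\le\beta/(\lambda-\beta)\le\varepsilon$. ∎

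*VI.b Learning from the catalog*

The table can be found without the equations of motion. Keep $L$, $H$, $\eta$, and $h$ as above; they play the role of the window parameters of PCS. Suppose the catalog is recorded by rounding to the nearest multiple of $\eta$, and let $w'$ be the sum of the $H$ recorded waiting times that make up $w$. Say that a table *fails* at event $n$ if $\hat\chi\ne\chi_{n+H}$ or $|\hat w-w'|>3h/4$. This can be checked from the record.

**Corollary.** *Among tables whose delays are multiples of $\eta$ in a fixed, sufficiently large interval, choose one with the fewest failures on a training catalog. Almost surely, once that catalog is long enough, the chosen table satisfies the bounds of Theorem 3 on rounded data.*

*Proof.* We have $|w-w'|\le H\eta/2\le h/8$. The table of Theorem 3 therefore fails with probability at most $2b$. There are finitely many tables, and the failure frequency of each converges to its failure probability. So the chosen table eventually fails with probability at most $2b$. When it does not fail, $\hat\chi$ is correct and $|\hat w-w|<h$. The counting in Theorem 3 uses nothing more. ∎

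*VI.c One cycle of rupture records*

PCS observed that the tuning of their algorithm stabilizes once each catalog spans about one seismic cycle. With richer data there is an exact counterpart, which needs no steady state.

**Theorem 4.** *Start from any $f\in X$. Suppose that for each event we record $t_n$ and the instant $s$ at which each participating block first moves. With the equations of motion, this record determines all the forces, and hence all future events, as soon as every block has slipped once. This happens by time $1-\min_jf_j$. No shorter initial part of the record determines all the forces.*

*Proof.* Reconstruct each event by integrating (1), holding every block fixed until its recorded first motion. At that instant (8) gives its initial force in terms of slip already computed. Stops and restarts involve only blocks whose initial forces are by then known. This yields $\delta_n$, and $f_j^{(n)}$ for every participating block.

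By (2), the change in force on every block from one event to the next is then known. A force that has been determined once therefore stays determined. Lemma 1 gives the time bound. Conversely, if a block has not yet slipped, lowering its initial force leaves the record unchanged. ∎

That prestress affects rupture speed is well known [e.g., *Amundsen et al.*, 2015]. Equation (8) inverts this dependence exactly, one block at a time.

## VII. Conclusions

On the UBK model, the hidden stress imposes no ceiling on the quality of forecasts made from a complete and sufficiently precise catalog of times and magnitudes. Chaos can raise the precision needed for a given lead time, but it does not lower the supremum of $Q$.

*Long term prediction:* Recurrence intervals alone give a success curve arbitrarily close to the ideal one. The proof uses only finite dimension and piecewise analyticity, and it may produce many false alarms. This supports the decision of PCS to penalize false alarms separately.

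*Intermediate term prediction:* Times and magnitudes give $\sup Q=1$ for every choice of costs and every lead time. At fixed rates of misses and false alarms, the alarm time is at most proportional to the measurement error. The proofs do not use the one-dimensional geometry. They apply to any finite spring network, including the two-dimensional model, and to any positive nonincreasing friction law that is analytic near $[0,\infty)$ and has $\phi(0)<1$.

*Outstanding problems:* Theorems 1–3 assume a steady state, as PCS do, and we have not shown that typical initial conditions approach one. Theorems 2 and 3 use the complete catalog of the whole fault, including one-block events. They cover all small nonzero frequencies, but we have not excluded $0\in\Omega$. For magnitudes defined exactly by the moment, we have therefore proved the ideal success curve but not $\sup Q=1$. Finally, we have no estimates of the required precision or training time, or of the memory in Theorem 3. These requirements may be severe for $N=8192$ and may worsen as $\omega\to0$. Whether active zone size can be beaten at the precision and length of a realistic catalog remains open.
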